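\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\title[Weyl vanishing for $Q$-curvature equations]{Sharp vanishing of the Weyl tensor at blow-up points for the $Q$-curvature equations of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the constant $Q$-curvature equation of order $2k$ on a closed $n$-manifold whose GJMS operator has a positive Green function. We prove that the Weyl tensor $W$ and $\nabla W$ vanish at every blow-up point when $n\ge2k+7$. We find an explicit integer $n_k\in[2k+26,2k+50]$ such that $\nabla^2W$ must also vanish when $2k+9\le n<n_k$, while for $n\ge n_k$ every vanishing order $l\ge2$ is realized on the sphere. For the Paneitz operator, $n_2=52$.

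Both directions come from a finite-dimensional criterion which also applies to higher vanishing orders. It involves the Pohozaev form on polynomial metrics whose top term is invariant under a translation. This restriction changes the answer: for the sixth-order equation in dimension $52$, the sharp order is three.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n>2k$, where $k\ge1$ is an integer, and put
\[
m:=\frac{n-2k}2,\qquad q:=\frac{n+2k}{n-2k}.
\]
The GJMS operator $P_g$ \cite{GJMS} is natural and self-adjoint, has principal part $(-\Delta_g)^k$, and obeys $P_{u^{2/m}g}f=u^{-q}P_g(uf)$. Up to scaling, the conformal metrics of constant positive $Q$-curvature of order $2k$ correspond to the solutions of
\begin{equation}\label{eq:Q}
P_gu=u^q,\qquad u>0.
\end{equation}
The case $k=1$ is the Yamabe equation, and for $k=2$ the operator is that of Paneitz. We work under the usual hypothesis
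\begin{equation}\label{eq:P}
\ker P_g=0,\quad\text{and the Green function of $P_g$ is positive}.\tag{P}
\end{equation}
We call $p$ a blow-up point if there are solutions $u_i$ and points $p_i\to p$ with $u_i(p_i)\to\infty$. If there is no such point, the solution set is compact in $C^\infty(M)$.

For $k=1$, compactness away from the round sphere holds for $n\le24$ by Khuri--Marques--Schoen \cite{KMS}, and fails for $n\ge25$ by Brendle and Brendle--Marques \cite{Br,BM}. For $k=2,3$ see Wei--Zhao \cite{WZ}, Li--Xiong \cite{LX}, and Gong--Kim--Wei \cite{GKW1}. For general $k$, Mazumdar--Premoselli \cite{MP} proved compactness under \eqref{eq:P} when $n\ge2k+4$ and $|W|>0$. Gong--Kim--Wei \cite{GKW2,GKW3} then found the largest dimension in which \eqref{eq:P} and a positive mass condition imply compactness. It lies between $2k+16$ and $2k+22$. Up to that dimension they proved that $\nabla^jW(p)=0$ for $j\le m-2$ at each blow-up point.

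\subsection{Main results and sharpness}
Beyond the compactness range, the vanishing order of $W$ at a blow-up point is understood for $k=1$. Li--Zhang \cite{LZ} showed that it is at least two, and Marques \cite{Ma} gave examples in which it is finite. Gong--Li--Matos \cite{GLM} found the least value in every dimension $n\ge25$; it is $6$, $4$ or $2$, and equals $2$ exactly when $n\ge52$. For $k\ge2$ the only restriction we know of in that range is $W(p)=0$, and we know of no example of finite order.

\medskip\noindent\textbf{Question.} \emph{Does $|W|+|\nabla W|>0$ imply compactness for \eqref{eq:Q} in all high dimensions? For which $k$ and $n$ is the weaker condition $|W|+|\nabla W|+|\nabla^2W|>0$ enough?}\medskip

We answer this for every $k$. For $0\le j<m$ define
\begin{equation}\label{eq:s}
\delta_j:=(n-2j)^2-4k^2,\qquad
s_j:=\frac1k\sum_{y=1,3,\dots,2k-1}\ \prod_{i=1}^j\frac{(n+1-2i)^2-y^2}{\delta_i}.
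\end{equation}
Put $\mu_j:=s_j/((n-2j)s_{j-1})$. For $n\ge2k+9$ consider the inequality
\begin{equation}\label{eq:crit}
\Theta(k,n):=\frac{(1-18\mu_3)^2}{\mu_3\mu_4}\ \ge\ 608+\frac{800}{n+3}.
\end{equation}
By Lemma~\ref{lem:signs}, it holds exactly for $n\ge n_k$, where
\begin{equation}\label{eq:nk}
\begin{gathered}
2k+26\le n_k\le2k+50,\\
n_1=n_2=52,\qquad n_3=53,\qquad n_k=2k+26\ \text{ for }k\ge1000.
\end{gathered}
\end{equation}
We say that the order $l$ is \emph{realized} if every $C^\infty$ neighborhood of the round metric on $S^n$ contains a metric which satisfies \eqref{eq:P}, has $|\nabla^lW|>0$ everywhere, and has a blow-up point $p$ with $\nabla^jW(p)=0$ for $j<l$.

\begin{theorem}\label{thm:main}
Let $k\ge1$. In \textup{(a)} and \textup{(b)}, let $p$ be a blow-up point on a closed manifold satisfying \eqref{eq:P}.
\begin{enumerate}
\item[(a)] If $n\ge2k+7$, then $W(p)=0$ and $\nabla W(p)=0$.
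\item[(b)] If $2k+9\le n<n_k$, then also $\nabla^2W(p)=0$.
\item[(c)] If $n\ge n_k$, then every order $l\ge2$ is realized.
\item[(d)] If $(k,n)=(3,52)$, or if $k\ge1000$ and $n=2k+25$, then the realized orders are exactly the integers $l\ge3$.
\end{enumerate}
\end{theorem}

Thus the first condition in the Question always gives compactness for $n\ge2k+7$. For $n\ge2k+9$, the second does so if and only if $n<n_k$. The odd sharp order in (d) has no counterpart for the Yamabe equation.

Theorem~\ref{thm:main} is a case of a general criterion. Let $\V_d$ be the space of trace-free symmetric two-tensors on $\R^n$ with homogeneous polynomial entries of degree $d$, modulo those whose linearized Weyl tensor vanishes. Set $\V_{\le D}:=\bigoplus_{d\le D}\V_d$, $\V_{<D}:=\V_{\le D-1}$, and
\[
\A_D:=\V_{<D}\oplus\{T\in\V_D:\partial_1T=0\}.
\]
For $D<m$, the space $\V_{\le D}$ carries the Pohozaev quadratic form $\M$. It is defined in \eqref{eq:M} and computed in Propositions~\ref{prop:model} and \ref{prop:moments}.

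\begin{theorem}\label{thm:general}
Let $D$ be an integer with $2\le D<m$.
\begin{enumerate}
\item[(i)] If $\M$ is positive definite on $\A_D$, then $\nabla^jW(p)=0$ for $j\le D-2$ at every blow-up point of a closed manifold satisfying \eqref{eq:P}.
\item[(ii)] If $\M$ is positive definite on $\V_{<D}$ but not on $\A_D$, then every order $l\ge D-2$ is realized.
\item[(iii)] If $\M$ takes a negative value on $\V_{\le D}$, then every order $l\ge D-1$ is realized.
\end{enumerate}
\end{theorem}

Suppose that $D$ is the first degree for which $\M$ is not positive definite on $\V_{\le D}$, and that $\M$ is indefinite there. Then the sharp order is $D-1$ if $\M$ is positive definite on $\A_D$, and $D-2$ otherwise. We carry out this linear algebra for $D\le4$. We do not tabulate it for larger $D$, and we do not treat a first failure that is only semidefinite. For $k\ge4$, however, $\M$ is indefinite on $\V_{\le8}$ throughout the noncompactness range \cite{GKW2}, so every $l\ge7$ is realized there. In that range the vanishing theorem of \cite{GKW3} therefore fails whenever $n\ge2k+18$.

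\subsection{Proof strategy}\leavevmode
\step{The balancing identity.} We test the equation for a perturbed bubble against its Jacobi fields. A weak convergence argument identifies the limit with the gradient of a quadratic functional of the metric. The same identity serves in both directions, and no formula for $P_g$ is needed.

\step{The obstruction.} We follow the Pohozaev approach of \cite{KMS}, but analyze only one bubble, out to the radius where the rest of the solution becomes comparable to it. The rescaled metric has a polynomial limit $H\ne0$ with $\M(H)\le0$. If the bubble stays within a bounded number of scales of $p$, homogeneity gives a contradiction. Otherwise the top term of $H$ is constant in the direction from which the bubble arrives. This explains the space $\A_D$.

\step{The examples.} As in \cite{Br,Ma}, infinitely many localized perturbations accumulate at $p$. From \cite{GLM} we take the device of placing them on a line along which the leading term is constant. In place of a Hessian computation, we fix each bubble and solve its $n+1$ balancing equations by varying the metric.

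\step{Evaluation of the form.} The reduction of $\M$ to scalar pairings, and rational formulas for the first nine of these, appear in \cite{GKW3}. We use a Gelfand--Tsetlin model, which also displays $\partial_1$, and obtain the closed formula \eqref{eq:s} for all the moments from Ricci-flat deformations.

Sections~\ref{sec:poly}--\ref{sec:endpoint} treat the form, the balancing identity, and the critical points. Sections~\ref{sec:vanish} and \ref{sec:global} prove the theorems. The appendices contain the integrals and the sign checks.

\subsection{Notation}
We write $\ip x:=1+|x|$. We fix a cutoff $\chi$ equal to one on $B_1$ and supported in $B_2$. A quadratic form and its polarization have the same symbol.
\begin{itemize}
\item \textbf{Bubbles.} Let $P_0:=(-\Delta)^k$, with fundamental solution $c_1|x|^{-2m}$. The functions $U_{\xi,\e}:=c_0\e^m(\e^2+|x-\xi|^2)^{-m}$ are all the positive solutions of $P_0u=u^q$ on $\R^n$ \cite{WX}. Put $U:=U_{0,1}$. Let $Z_0$ and $Z_1,\dots,Z_n$ be the derivatives in $\e$ and $\xi$ at $(0,1)$, so that $|Z_a|\le CU$.
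\item \textbf{Linearization.} Let $\E:=\dot H^k(\R^n)$, with norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. Let $\LL:=P_0-qU^{q-1}$ and $\E^\perp:=\{\phi\in\E:\int U^{q-1}Z_a\phi=0\text{ for all }a\}$. By expansion in spherical harmonics, the $Z_a$ span $\ker\LL$, and $\LL:\E^\perp\to(\E^\perp)^*$ is invertible.
\item \textbf{Tensors.} Metric perturbations are symmetric and trace-free unless stated otherwise. Write $W_H$ for the linearized Weyl tensor. For polynomial $H$, it vanishes exactly when $H$ is the conformal Killing operator applied to a polynomial vector field. If $H(x)x=0$ and $W_H=0$, then $H=0$ \cite{Br07}. The operators $\D_0:=x\cdot\nabla$ and $\D_a:=\partial_a$ act on entries.
\item \textbf{Representations.} The irreducible module of a rotation group with highest weight $(j,i,0,\dots,0)$ is $[j,i]$. We put $\lambda_\ell:=\ell(\ell+n-1)$.
\end{itemize}

\section{Polynomial metrics and the Pohozaev form}\label{sec:poly}

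\subsection{The limiting functional}
Expand $P_{\exp(th)}=P_0+tP_1(h)+t^2P_2(h)+O(t^3)$. These operators are symmetric with respect to $dx$. At a round metric, the gradient of the total $Q$-curvature is invariant under isometries, hence pure trace. Thus $\ip{P_1(h)U_{\xi,\e},U_{\xi,\e}}=0$, and differentiation gives
\begin{equation}\label{eq:orth}
\ip{P_1(h)U,Z_a}=0,\qquad0\le a\le n.
\end{equation}
By a cutoff argument, both identities hold whenever $|\partial^\alpha h|\le C\ip x^{d-|\alpha|}$ for $|\alpha|\le2k$, with $d<2m$.

For polynomial $H$ of degree less than $m$, let $\phi_H\in\E^\perp$ solve $\LL\phi_H=-P_1(H)U$. Define
\begin{equation}\label{eq:M}
\G(H):=-\ip{P_2(H)U,U}-\ip{P_1(H)U,\phi_H},\qquad \M(H):=\G(H,\D_0H).
\end{equation}
For $\ell\ge2$, let $\T_\ell$ be the space of transverse-traceless tensors on $S^n$ on which $\nabla^*\nabla+2=\lambda_\ell$. It is the $SO(n+1)$-module $[\ell,2]$. Regard $H$ as an endomorphism field on $S^n$ by stereographic projection, and let $H_\ell$ be its $L^2$ component in $\T_\ell$.

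\begin{proposition}[Gong--Kim--Wei \cite{GKW3}]\label{prop:GKW}
There are constants $A_\ell>0$ such that $\G(H)=\sum_\ell A_\ell\|H_\ell\|_{L^2}^2$ whenever $\deg H<m$.
\end{proposition}

In the terms of \cite[Sections 1 and 3]{GKW3}, $-\G(H)$ is a positive multiple of the Hessian of the normalized total $Q$-curvature at the round metric, evaluated on the transverse-traceless part of $H$. That Hessian is $SO(n+1)$-invariant and negative definite on such tensors for all $n>2k$.

It follows that $\G$ is positive definite on $\V_{\le D}$ for $D<m$. The forms $\G$ and $\M$ are $O(n)$-invariant, so even and odd tensors are orthogonal for both. Note that $\V_0=\V_1=0$ and that $\M=d\,\G$ on $\V_d$.

\subsection{A model in one variable}
Pieri's rule, applied to the cokernel of the conformal Killing operator, gives the decomposition under $SO(n)$:
\[
\V_d=\bigoplus[j,2-w],\qquad j\ge2,\quad w\in\{0,1,2\},\quad d-j-w\in\{0,2,4,\dots\}.
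\]
We call the $[j,2-w]$-isotypic part of $\V_{\le D}$ the \emph{sector} $(j,w)$. Put
\[
\pi_{j,w}(\lambda):=\prod_{i=2}^{j-1}(\lambda-\lambda_i)\prod_{i=0}^{w-1}(\lambda-\lambda_{-i}).
\]
Let $J$ be the Lie derivative along the rotation field $\frac12(1-|x|^2)\partial_1+x_1\,x\cdot\nabla$ of $S^n$. For $H\in\V_d$, the tensor $JH$ is the sum of $\frac12\partial_1H$ and a term in $\V_{d+1}$.

\begin{proposition}[Sector model]\label{prop:model}
Let $D<m$. The sector $(j,w)$ can be identified with the tensor product of $[j,2-w]$ and the space of polynomials $f(\lambda)$ with $j+w+2\deg f\le D$, so that the following hold.
\begin{enumerate}
\item[(a)] The value of $\D_0f$ at $\lambda_\ell$ is
\begin{equation}\label{eq:D0}
\frac{(\ell+j+n-1)(\ell+w)f(\lambda_{\ell+1})-(\ell-j)(\ell+n-1-w)f(\lambda_{\ell-1})}{2\ell+n-1}.
\end{equation}
\item[(b)] $\G(Y\otimes f)=|Y|^2\int\pi_{j,w}f^2\,d\omega$, where $\omega$ is a positive measure on $\{\lambda_2,\lambda_3,\dots\}$ independent of the sector.
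\item[(c)] Fix a unit vector in an $SO(n-1)$-module $[j',i']$. It determines a vector $Y$ in each sector with $j\ge j'\ge2-w\ge i'$. On these vectors $J$ connects only adjacent sectors. From $\sigma=(j,w)$ to $\sigma'=(j+1,w)$ or $(j,w+1)$ it acts by $f\mapsto\pm\gamma f$. In the reverse direction it acts by $f\mapsto\pm\gamma(\pi_{\sigma'}/\pi_\sigma)f$. Here
\begin{equation}\label{eq:gamma}
\gamma^2=\left|\frac{\big(X^2-(\frac{n+1}2)^2\big)\big(X^2-(j'+\frac{n-3}2)^2\big)\big(X^2-(i'+\frac{n-5}2)^2\big)}{4a(a+1)(a^2-b^2)((a+1)^2-b^2)}\right|,
\end{equation}
with $X=a+\frac12$. In the first case $(a,b)=(j+\frac n2-1,\frac n2-w)$, and in the second $(a,b)=(\frac n2-w-1,j+\frac n2-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conformal algebra acts on trace-free tensors modulo the image of the conformal Killing operator, and hence on $\bigoplus\T_\ell$. Give $\T_\ell$ the $L^2$ product multiplied by $\Gamma(\ell+n)/\Gamma(\ell)$. The action is then given by the Gelfand--Tsetlin formulas \cite{Ot}, \cite[Chapter 18]{VK}, which read as follows. For the orthonormal vectors $e_\ell\in\T_\ell$, $\ell\ge j$, attached to $Y$,
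\[
\D_0e_\ell=\alpha_{\ell-1}e_{\ell-1}-\alpha_\ell e_{\ell+1},\qquad
\alpha_\ell^2=\frac{(\ell-j+1)(\ell+j+n-1)(\ell+w)(\ell+n-w)}{(2\ell+n-1)(2\ell+n+1)}.
\]
For $w=0$ this is the usual action of $\sin\theta\,\partial_\theta$ on scalar spherical harmonics. The entries of $J$ inside $\T_\ell$ are $\pm\gamma\big((\ell+\frac{n-1}2)^2-X^2\big)^{1/2}$, with signs independent of $\ell$.

Associate with $f$ the formal sum $\sum_\ell(\rho^{j,w}_\ell)^{1/2}f(\lambda_\ell)e_\ell$, where
\[
\rho_\ell^{j,w}:=(2\ell+n-1)\frac{\Gamma(\ell+j+n-1)\,\Gamma(\ell+w)}{\Gamma(\ell-j+1)\,\Gamma(\ell+n-w)}=\pi_{j,w}(\lambda_\ell)\,\rho^{2,0}_\ell.
\]
Then $\D_0$ becomes \eqref{eq:D0}. Its numerator is odd under $\ell\mapsto1-n-\ell$. So it preserves polynomials in $\lambda$, and it is triangular with eigenvalue $j+w+2\deg f$.

The components of a polynomial tensor of degree less than $n-1$ transform by the same formulas, since integration by parts gives no term at the pole. A solution of the recurrence $\D_0H=dH$ is determined by its first coefficient. Hence the homogeneous tensors in the sector correspond to the eigenpolynomials of \eqref{eq:D0}. This proves (a), and (b) follows from Proposition~\ref{prop:GKW}. Finally, $(\ell+\frac{n-1}2)^2-X^2=\rho^{\sigma'}_\ell/\rho_\ell^\sigma$, which gives (c).
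\end{proof}

By \eqref{eq:D0}, the first two eigenpolynomials are
\begin{equation}\label{eq:zeta}
1\quad\text{and}\quad\lambda-\zeta_{j,w},\qquad\zeta_{j,w}:=\tfrac12\big((n-2)j-nw\big)-jw.
\end{equation}
The following formula, proved in Appendix~\ref{app:moments}, determines $\G$ and $\M$ up to a positive factor.

\begin{proposition}[Moments]\label{prop:moments}
The numbers $\Omega_j:=\int\pi_{j,0}\,d\omega$ satisfy
\[
\Omega_{j+1}=j(j+1)(n+2j)\,\mu_{j+1}\,\Omega_j\qquad(2\le j<m-1).
\]
\end{proposition}

\section{The Euclidean correction and the balancing identity}

Call a smooth $h$ on $\R^n$ \emph{admissible} if $|\partial^\alpha h|\le\epsilon_0\ip x^{-|\alpha|}$ for $|\alpha|\le2k$. By naturality and scaling, the coefficient of $\partial^\beta$ in $P_{\exp h}$ is a sum of terms $c(h)\,\partial^{\alpha_1}h\cdots\partial^{\alpha_s}h$ with $\sum|\alpha_i|=2k-|\beta|$. Integration by parts and Hardy's inequality show that $P_{\exp h}-P_0:\E\to\E^*$ has norm at most $C\epsilon_0$.

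Put $E_h(v):=P_{\exp h}v-v_+^q$ and $N(\phi):=(U+\phi)_+^q-U^q-qU^{q-1}\phi$. Then
\begin{equation}\label{eq:E}
E_h(U+\phi)=\LL\phi+(P_{\exp h}-P_0)(U+\phi)-N(\phi).
\end{equation}
The map $N:\E\to\E^*$ is $C^1$ with $N'(0)=0$. Fix $\epsilon_0$ small. The contraction principle then gives a unique small $\phi\in\E^\perp$ for which $E_h(U+\phi)$ vanishes on $\E^\perp$. It depends continuously on $h$ in the above weighted norm, and $\|\phi\|\le C\|(P_{\exp h}-P_0)U\|_*$. We call $U+\phi$ the \emph{projected solution}. It is a true solution if $\ip{E_h(U+\phi),Z_a}=0$ for all $a$.

Define $\Xi=(\Xi_0,\dots,\Xi_n)$ by $\Xi_a(H):=\G(H,\D_aH)$, so that $\Xi_0=\M$.

\begin{proposition}[Balancing identity]\label{prop:balance}
Let $D<m$ and $0<\theta_i\to0$. Let $h_i$ be admissible, with
\begin{equation}\label{eq:growth}
|\partial^\alpha h_i|\le C\theta_i\ip x^{D-|\alpha|}\quad(|\alpha|\le2k),\qquad h_i/\theta_i\to H\ \text{ in }C^{2k}_{\rm loc},
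\end{equation}
where $H$ is a polynomial. Let $\phi_i\to0$ in $\E^\perp$. Suppose that $E_{h_i}(U+\phi_i)$ agrees on $\E^\perp$ with some $f_i\in\E^*$ such that $f_i/\theta_i\rightharpoonup0$. Then
\[
\theta_i^{-2}\ip{E_{h_i}(U+\phi_i),Z_a}\longrightarrow-\Xi_a(H),\qquad0\le a\le n.
\]
\end{proposition}

\begin{proof}
Write $B_i:=P_{\exp h_i}-P_0$ and $Z:=Z_a$. The functions $B_iU/\theta_i$ and $B_iZ/\theta_i$ are dominated by $C\ip x^{D-n}\in L^{2n/(n+2k)}$. They therefore converge in $\E^*$ to $P_1(H)U$ and $P_1(H)Z$. Restricting \eqref{eq:E} to $\E^\perp$ and absorbing $B_i\phi_i$ and $N(\phi_i)$ gives $\|\phi_i\|\le C\theta_i$. Since $h_i\to0$ locally, the weak limit of the same equation shows that $\phi_i/\theta_i\rightharpoonup\phi_H$.

By $\LL Z=0$ and \eqref{eq:orth},
\[
\ip{E_{h_i}(U+\phi_i),Z}=\ip{(B_i-P_1(h_i))U,Z}+\ip{B_iZ,\phi_i}-\int N(\phi_i)Z.
\]
The first integrand is at most $C\theta_i^2\ip x^{2D-2m-n}$, which is integrable. With $s:=\min(3,q+1)>2$,
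\[
\big|N(\phi)Z-\tfrac12q(q-1)U^{q-2}Z\phi^2\big|\le C\big(U^{q+1-s}|\phi|^s+|\phi|^{q+1}\big).
\]
Moreover, $\E$ embeds compactly in $L^2(U^{q-1}dx)$. After division by $\theta_i^2$, the limit is thus
\[
\ip{P_2(H)U,Z}+\ip{P_1(H)Z,\phi_H}-\tfrac12q(q-1)\int U^{q-2}Z\phi_H^2.
\]
This is half the derivative, in the bubble parameter corresponding to $Z$ and at $\phi=\phi_H$, of
\[
\ip{P_2(H)U_{\xi,\e},U_{\xi,\e}}+2\ip{P_1(H)U_{\xi,\e},\phi}+\ip{(P_0-qU_{\xi,\e}^{q-1})\phi,\phi}.
\]
By scaling, the critical value of this expression in $\phi$ is $-\G(H(\xi+\e\,\cdot))$. Since $\phi_H$ is critical, the derivative in question equals that of the critical value, which is $-2\G(H,\D_aH)$.
\end{proof}

\section{Critical points at the endpoint}\label{sec:endpoint}

\subsection{Regular zeros}
A \emph{regular zero} is a zero of $\Xi:\V_{\le D}\to\R^{n+1}$ at which the differential is onto. The null cone of $\M$ is used for a related purpose in \cite{GKW2}.

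\begin{lemma}[Approximation by regular zeros]\label{lem:regular}
Let $3\le D<m$. Let $H\in\V_{\le D}$ be even or odd, with $\M(H)=0$ and $\M(H,\cdot)\ne0$. Then $H$ is a limit of regular zeros.
\end{lemma}

\begin{proof}
Near $H$, the null vectors of the same parity form a hypersurface $\Sigma$ in the subspace of that parity. By parity, $\Xi=0$ on $\Sigma$. At $H'\in\Sigma$, variations of the same parity change only $\Xi_0$, and do so nontrivially. A variation $K$ of the other parity changes $\sum_{a\ge1}e_a\Xi_a$ to first order by
\[
b_e(H',K):=\G(K,\partial_eH')+\G(H',\partial_eK).
\]
So $H'$ is regular unless $b_e(H',\cdot)=0$ for some unit vector $e$.

On $\V_2\times\V_3$ the symmetric form $b_e$ is $(K,K')\mapsto\G(K,\partial_eK')$. Since $\partial_e:\V_3\to\V_2$ is onto, this has rank $\dim\V_2>n$. As $e$ ranges over $S^{n-1}$, the exceptional $H'$ therefore form a semialgebraic set of codimension at least two. Its complement in $\Sigma$ is dense.
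\end{proof}

\begin{lemma}[Translation-invariant top terms]\label{lem:top}
If $D<m$ and $H\in\A_D\setminus\V_{<D}$, then $\M(H,\cdot)\ne0$ on $\V_{\le D}$.
\end{lemma}

\begin{proof}
Let $T$ be the top term. Decompose it as in Proposition~\ref{prop:model}(c), and take a nonzero component $f$, in a sector $(j,w)$ with $j$ maximal. The component of $JT$ in $(j+1,w)$ is then $\pm\gamma f$, with $\gamma\ne0$. It lies in $\V_{D+1}$ because $\partial_1T=0$. So $f$ has eigenvalue $D$ for \eqref{eq:D0} in the sector $(j,w)$, and eigenvalue $D+1$ in $(j+1,w)$. Subtracting the two equations gives
\[
(\ell+w)\,u(\ell)=(\ell+n-1-w)\,u(\ell-1),\qquad u(\ell):=f(\lambda_{\ell+1})-f(\lambda_\ell).
\]
If $f$ is not constant, $u$ is a polynomial of degree $2\deg f-1$. Comparing coefficients then gives $n=2\deg f+2w\le D$, which is false. Hence $j+w=D$, and this sector does not meet $\V_{<D}$. The component $T'$ of $T$ in it satisfies $\M(H,T')=D\,\G(T')>0$.
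\end{proof}

\subsection{Evaluation in degree four}
\begin{proposition}[The two thresholds]\label{prop:four}
Let $n\ge2k+9$. Then $\M$ fails to be positive definite on $\A_4$ if and only if \eqref{eq:crit} holds. It takes a negative value on $\V_{\le4}$ if and only if
\begin{equation}\label{eq:iso}
\Theta(k,n)>576\,\frac{n+6}{n+4}.
\end{equation}
\end{proposition}

\begin{proof}
The odd part $\V_3$ is positive and splits off. Normalize $\Omega_2=1$, so that
\[
\Omega_3=6(n+4)\mu_3,\qquad\Omega_4=72(n+4)(n+6)\mu_3\mu_4.
\]
Both $\M$ and $\partial_1$ are $SO(n-1)$-invariant, so we may fix a vector of type $[j',i']$ as in Proposition~\ref{prop:model}(c). By \eqref{eq:zeta}, an even tensor then consists of $\tau+x_0(\lambda-n+2)$ in the sector $(2,0)$ and constants $x_1,x_2,x_3$ in the sectors $(4,0),(3,1),(2,2)$. Only $\tau$ has degree two.

We have $\lambda-n+2=(\lambda-\lambda_2)+(n+4)$ and $\lambda_3-\lambda_2=n+4$. Thus the first two moments of $\lambda-n+2$ are $(n+4)(1+6\mu_3)$ and $(n+4)^2(1+18\mu_3)+\Omega_4$. The $(2,0)$ part of $\M$ is
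\[
2\tau^2+6\tau x_0(n+4)(1+6\mu_3)+4x_0^2\big((n+4)^2(1+18\mu_3)+\Omega_4\big).
\]
On the support of $\omega$ one has $\pi_{2,2}\ge\pi_{3,1}\ge\pi_{4,0}$. Hence
\begin{equation}\label{eq:min}
\min_\tau\M\ \ge\ 4\Omega_4(x_0^2+x_1^2+x_2^2+x_3^2)-\tfrac12(n+4)^2(1-18\mu_3)^2x_0^2,
\end{equation}
with equality if $x_2=x_3=0$. This proves the assertion about \eqref{eq:iso}.

Now require that $\partial_1$ annihilate the top term. Only the types $[2,2]$, $[2,1]$, $[2,0]$ allow $x_0\ne0$. In the sectors $(3,0)$ and $(2,1)$, the $\V_3$ part of a linear polynomial is its value at $\zeta_{3,0}=\frac32(n-2)$ and at $\zeta_{2,1}=\frac n2-4$, respectively.

For the type $[2,2]$ we have $x_2=x_3=0$, and the only condition is in the sector $(3,0)$. By \eqref{eq:gamma}, its links to $(2,0)$ and $(4,0)$ have $\gamma^2=\frac1{n+4}$ and $\gamma^2=\frac{2(n+3)}{(n+4)(n+6)}$. At $\zeta_{3,0}$, the polynomials $\lambda-n+2$ and $\lambda-\lambda_3$ equal $\frac12(n-2)$ and $-\frac32(n+6)$. So the invariant top terms form a line, on which
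\[
x_1^2=\kappa x_0^2,\qquad\kappa:=\frac{(n-2)^2}{18(n+3)(n+6)}<\frac1{18}.
\]

For the other two types we use the condition in the sector $(2,1)$. Let $\gamma_0,\gamma_2,\gamma_3$ belong to its links with $(2,0),(3,1),(2,2)$. At $\zeta_{2,1}$, the polynomials $\lambda-n+2$, $\lambda-\lambda_2$, $\lambda-\lambda_{-1}$ equal $-\frac12(n+4)$, $-\frac32(n+4)$, $\frac32(n-4)$. Therefore $\gamma_0|x_0|\le3\gamma_2|x_2|+3\gamma_3|x_3|$. Formula \eqref{eq:gamma} gives
\[
\begin{array}{c|ccc}
&\gamma_0^2&\gamma_2^2&\gamma_3^2\\ \hline
{[2,1]}&\frac1{2(n+1)}&\frac{n+2}{2(n+1)(n+4)}&0\\[3pt]
{[2,0]}&\frac{n-3}{(n+1)(n-2)}&\frac{2(n+2)(n-1)}{3n(n+1)(n+4)}&\frac{2(n-1)}{3n(n-2)}
\end{array}
\]
In both rows $\gamma_2^2+\gamma_3^2\le2\gamma_0^2$, since $n\ge11$. By Cauchy--Schwarz, $x_2^2+x_3^2\ge x_0^2/18\ge\kappa x_0^2$.

By \eqref{eq:min}, positive definiteness on $\A_4$ fails exactly when
\[
8(1+\kappa)\Omega_4\le(n+4)^2(1-18\mu_3)^2.
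\]
Since $1+\kappa=\frac{(n+4)(19n+82)}{18(n+3)(n+6)}$, this is \eqref{eq:crit}.
\end{proof}

For $k=1$ one has $\mu_j=(n-2-2j)^{-1}$. Then \eqref{eq:crit} reduces to $n^2-55n+178\ge0$, in agreement with the discriminant in \cite[Appendix B]{GLM}.

\section{Vanishing at a blow-up point}\label{sec:vanish}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Suppose that $W$ vanishes at $p$ exactly to order $l\le D-2$. Since $\A_{l+2}\subset\A_D$, we may assume $D=l+2$. We pass to subsequences freely.

For $x$ near $p$, take conformal normal coordinates of high order, depending smoothly on $x$ \cite{LP}. A conformal metric $g_x$, also smooth in $x$, then has the form $\exp(h_x)$ in this chart. The Taylor terms of $h_x$ through degree $D$ are $H_x^{(2)},\dots,H_x^{(D)}$, and they satisfy $H^{(d)}_x(y)y=0$. They do not all vanish at $x=p$.

\step{Selecting a bubble.}
Fix $\tau>0$ with $m(1-\tau)>D$. Put $r_i:=u_i(p_i)^{-\tau/m}$, and let $x_i$ maximize $(r_i-d(x,p_i))^{m/\tau}u_i(x)$ on $B_{r_i}(p_i)$. Set $\e_i:=u_i(x_i)^{-1/m}$. Then $x_i\to p$, $\e_i\to0$, and $r_i-d(x_i,p_i)\ge\e_i^\tau$. Hence $u_i\le2^{m/\tau}u_i(x_i)$ within distance $\e_i^\tau/2$ of $x_i$.

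Let $v_i$ be the corresponding solution for the metric $\e_i^{-2}g_{x_i}$, and use the rescaled chart. Then $v_i\le C$ on $B_{S_i}$, where
\[
S_i:=c\,\e_i^{\tau-1},\qquad S_i^{-m}=o(\e_i^D),\qquad\e_iS_i\to0.
\]
By \eqref{eq:P} and the standard kernel estimates (see \cite[Appendix B]{MP}), the rescaled Green functions satisfy
\[
C^{-1}d^{-2m}\le G_i\le Cd^{-2m},\qquad|\nabla^jG_i|\le C_jd^{-2m-j}.
\]
Also $|y-z|^{2m}G_i(y,z)\to c_1$ uniformly on $B_{S_i}$.

By elliptic estimates, $v_i$ converges in $C^{2k}_{\rm loc}$. The limit is positive by Green's formula, so it is a bubble. After moving $x_i$ by $O(\e_i)$ and multiplying $\e_i$ by a constant, we may assume that $v_i\to U$.

\step{Decay along the neck.}
Let $V_i(\rho):=\int_{M\setminus B_\rho}G_i(0,\cdot)v_i^q$. Green's formula at $0$ gives, locally uniformly in $\rho$,
\[
V_i(\rho)\to c_1\int_{|y|>\rho}|y|^{-2m}U^q=O(\rho^{-2m-2k}).
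\]
Fix a small $\eta>0$ and then a large $\rho_0$. Let $R_i\le S_i/20$ be maximal such that $\rho^{2m}V_i(\rho)\le\eta$ on $[\rho_0,R_i]$. Then $R_i\to\infty$, and
\begin{equation}\label{eq:mass}
\int_{B_{20\rho}\setminus B_\rho}v_i^q\le C\eta\qquad(\rho_0\le\rho\le R_i).
\end{equation}
We claim that
\begin{equation}\label{eq:decay}
v_i(y)\le C\ip y^{-2m}\quad\text{on }B_{4R_i}.
\end{equation}
Put $\varrho(y):=\min(|y|,5R_i-|y|)$ and $\Phi(y):=1+\int_{B_{2|y|}}v_i^q$. For $2\rho_0\le|y|<5R_i$, let $B:=B_{\varrho(y)/2}(y)$. Interpolation, \eqref{eq:mass}, and $v_i\le C$ give
\[
\int_BG_i(y,\cdot)v_i^q\le C\Big(\int_Bv_i^q\Big)^{2k/n}\Big(\sup_Bv_i\Big)^{1+2k/n}\le C\eta^{2k/n}\sup_Bv_i.
\]
The complement of $B_{2|y|}$ contributes at most $CV_i(2|y|)\le C|y|^{-2m}$ to Green's formula. Hence
\[
v_i(y)\le C\eta^{2k/n}\sup_Bv_i+C\varrho(y)^{-2m}\Phi(y),
\]
with $C$ independent of $\eta$.

Let $y$ maximize $\varrho^{2m}v_i/\Phi$ on $B_{5R_i}$. If $|y|\le2\rho_0$, the maximum is bounded. Otherwise $\varrho\ge\varrho(y)/2$ on $B$, and $\Phi\le2\Phi(y)$ on $B$ by \eqref{eq:mass}. So $\sup_Bv_i\le2^{2m+1}v_i(y)$, and the first term is absorbed when $\eta$ is small. In either case $v_i\le C\varrho^{-2m}\Phi$.

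By \eqref{eq:mass}, $\Phi\le C\log(2+|y|)$. Since $2mq>n$, the last estimate then bounds $\int_{B_{R_i}}v_i^q$. Using \eqref{eq:mass} again, $\Phi$ is bounded, and \eqref{eq:decay} follows. Elliptic estimates give the corresponding derivative bounds on $B_{3R_i}$.

\step{The balancing condition.}
Split Green's formula at radius $4R_i$ and use \eqref{eq:decay}. In $C^{2k}_{\rm loc}(B_3\setminus\{0\})$ we obtain
\[
R_i^{2m}v_i(R_iz)\to c_0|z|^{-2m}+V(z),
\]
where $V$ is smooth on $B_3$ and $P_0V=0$. The annulus $B_{4R_i}\setminus B_{R_i}$ is negligible, so $V(0)=\lim R_i^{2m}V_i(R_i)\ge0$. If $R_i<S_i/20$ for all $i$, then $V(0)=\eta$.

Set $\tilde v_i:=\chi(\cdot/R_i)v_i$, $h_i:=\chi(\cdot/2R_i)h_{x_i}(\e_i\,\cdot)$, $f_i:=E_{h_i}(\tilde v_i)$, and
\[
\theta_i:=\sum_{d=2}^D\e_i^d|H^{(d)}_{x_i}|+R_i^{-m}\ \ge\ c\,\e_i^D.
\]
The $h_i$ are admissible because $\e_iR_i\to0$. By Taylor's formula they satisfy \eqref{eq:growth}, with convergence in $C^\infty_{\rm loc}$. The limit has $\deg H\le D$ and $H(y)y=0$.

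The error $f_i$ is supported in $R_i\le|y|\le2R_i$, and uniformly
\[
R_i^nf_i(R_iz)\to F(z):=P_0\big(\chi V+c_0(\chi-1)|z|^{-2m}\big).
\]
Thus $\|f_i\|_*\le CR_i^{-m}$ and $f_i/\theta_i\rightharpoonup0$. We have $c_1\int|z|^{-2m}F=V(0)$, and $Z_0\sim mc_0|y|^{-2m}$ at infinity. Therefore
\[
R_i^{2m}\ip{f_i,Z_0}\to\frac{mc_0}{c_1}V(0),\qquad R_i^{2m}\ip{f_i,Z_a}\to0\quad(a\ge1).
\]
By \eqref{eq:decay}, $\tilde v_i\to U$ in $\E$. By the implicit function theorem, a translation and a dilation tending to the identity arrange that $\tilde v_i-U\in\E^\perp$. They change none of these limits. With $\beta:=\lim R_i^{-m}/\theta_i$, Proposition~\ref{prop:balance} yields
\begin{equation}\label{eq:bal}
\M(H)=-\frac{mc_0}{c_1}\beta^2V(0)\le0,\qquad\G(H,\partial_aH)=0\quad(a\ge1).
\end{equation}
If $H=0$, then $\beta=1$. Since $S_i^{-m}=o(\theta_i)$, this forces $R_i<S_i/20$ and $V(0)=\eta$, contrary to \eqref{eq:bal}. So $H\ne0$, and its class in $\V_{\le D}$ is nonzero.

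\step{The position of the bubble.}
In the chart centered at $p$, write $W=W^{(l)}+O(|x|^{l+1})$, with $W^{(l)}\ne0$ homogeneous. Conformal invariance of the Weyl tensor gives
\begin{equation}\label{eq:Wlim}
\e_i^2\theta_i^{-1}W(x_i+\e_iy)\to W_H(y)\quad\text{in }C^\infty_{\rm loc}.
\end{equation}
The part of $W_H$ of degree $l$ is therefore $c_*W^{(l)}$, where $c_*:=\lim\e_i^D/\theta_i$. If $c_*=0$ or $l=0$, then $H\in\A_D$, contrary to \eqref{eq:bal}. Assume from now on that $c_*>0$ and $l\ge1$.

Suppose that $|x_i|/\e_i\to\infty$ and $x_i/|x_i|\to e$. Differentiating \eqref{eq:Wlim} $l-1$ times at $0$ gives
\[
x_i\cdot\nabla\,\partial^{l-1}W^{(l)}=O(\e_i+|x_i|^2).
\]
Hence $\partial_eW^{(l)}=0$. After a rotation $H\in\A_D$, again contrary to \eqref{eq:bal}.

Otherwise $x_i/\e_i\to\xi$, and $W_H=c_*W^{(l)}(\xi+\cdot)$. Then $\D_0H+\xi\cdot\nabla H=DH$ in $\V_{\le D}$. Now \eqref{eq:bal} gives $D\,\G(H)=\M(H)\le0$, which contradicts Proposition~\ref{prop:GKW}.
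\end{proof}

\section{Global construction and proofs of the main results}\label{sec:global}

\subsection{The metric and the solutions}
\begin{proposition}[Realization]\label{prop:real}
Let $D$ and $H$ be as in Lemma~\ref{lem:regular}. Then every order $l\ge D-1$ is realized. If $H\in\A_D\setminus\V_{<D}$, then $l=D-2$ is realized as well.
\end{proposition}

\begin{proof}
\textbf{The background.} If $l=D-2$, let $T$ represent the top term of $H$. We may take $T$ independent of $x_1$. Indeed, $\partial_1T$ is the conformal Killing operator of some polynomial field, and we subtract from $T$ that of an $x_1$-primitive of this field. If $l\ge D-1$, let $T$ have only the entries $T_{33}=-T_{44}=x_2^{l+2}$. In both cases $W_T$ is nonzero and homogeneous of degree $l$.

Condition \eqref{eq:P} holds on a $C^\infty$ neighborhood of the round metric. This is because $P_g^{-1}$ depends continuously on $g$ as a pseudodifferential operator of order $-2k$, so its kernel differs from the round Green function by a small multiple of $d^{-2m}$.

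Multiply $H$ and $T$ by a small constant, and consider the metric $4(1+|x|^2)^{-2}\exp(\chi T)$ on $S^n$. Its Weyl tensor vanishes exactly to order $l$ at $p:=0$. By \cite[Proposition 5.3]{GLM}, every metric on a closed manifold of dimension at least four is a limit of metrics with $|\nabla^lW|>0$. The proof there uses a finite-dimensional family, so the limit is in $C^\infty$. Cut off such a perturbation near $p$, where $\nabla^lW\ne0$ already. We obtain a metric $g_*$, as close to round as we wish, with $|\nabla^lW|>0$ everywhere. On $\R^n$ it has the form $e^{2\varphi}\exp(h_*)$, with $h_*=T$ near $0$.

\step{The localized perturbations.}
By Lemma~\ref{lem:regular} and the homogeneity of $\Xi$, there are regular zeros $H_\nu$ such that
\[
|H_\nu-H|\le2^{-\nu}\ \text{ if }l=D-2,\qquad|H_\nu|\le2^{-\nu}\ \text{ if }l\ge D-1.
\]
Put $K_\nu:=H_\nu-T$ in the first case and $K_\nu:=H_\nu$ in the second. Let $A_\nu$ be $\kappa_\nu$ times a right inverse of $d\Xi(H_\nu)$. Choose $\kappa_\nu>0$ so small that $|A_\nu|\le2^{-\nu}$ and
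\begin{equation}\label{eq:cube}
\big|\kappa_\nu^{-1}\Xi(H_\nu+A_\nu t)-t\big|_\infty\le\tfrac12\qquad\text{for }t\in[-1,1]^{n+1}.
\end{equation}
Represent classes by polynomials using a fixed graded linear section. With $x_\nu:=(1/\nu,0,\dots,0)$, $0<\e_\nu\le2^{-\nu}$, and $t_\nu\in[-1,1]^{n+1}$, set $g:=e^{2\varphi}\exp h$, where
\[
h:=h_*+\sum_{\nu\ge\nu_0}\chi\big(10\nu^2(x-x_\nu)\big)\,\e_\nu^D\,(K_\nu+A_\nu t_\nu)\Big(\frac{x-x_\nu}{\e_\nu}\Big).
\]
The supports are disjoint. The $\nu$th polynomial in $x-x_\nu$ has coefficients $O(2^{-\nu})$, including those of degree $D$. So the $\nu$th term has $C^j$ norm $O(\nu^{2j}2^{-\nu})$, and the sum is smooth and flat at $0$.

Take $g_*$ close enough to round and $\nu_0$ large. Then, for all choices of $\e_\nu$ and $t_\nu$, the metric $g$ satisfies \eqref{eq:P} and the required conditions on $W$. Moreover, each $h(x_\nu+\e_\nu\,\cdot)$ is admissible. Let $v_\nu$ be its projected solution, and let $E_\nu$ be the error \eqref{eq:E}.

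\step{Solving the balancing equations.}
Fix $\nu$ and let $\e_\nu\to0$. Since $T(x_\nu+\e_\nu y)=\e_\nu^{l+2}T(y)$, condition \eqref{eq:growth} holds with $\theta=\e_\nu^D$ and limit $H_\nu+A_\nu t_\nu$. Its constant depends on $\nu$ but not on the other parameters. Apply Proposition~\ref{prop:balance}, with $f_i=0$, to arbitrary sequences of these parameters. It shows that
\[
\Psi_\nu:=-\kappa_\nu^{-1}\e_\nu^{-2D}\big(\ip{E_\nu,Z_a}\big)_{a=0}^n
\]
converges to $\kappa_\nu^{-1}\Xi(H_\nu+A_\nu t_\nu)$, uniformly in all the other parameters. By \eqref{eq:cube}, we can fix each $\e_\nu$ so that $|\Psi_\nu-t_\nu|_\infty\le1$ always holds.

The map $(t_\nu)\mapsto(t_\nu-\Psi_\nu)$ now sends the Hilbert cube $\prod_\nu[-1,1]^{n+1}$ to itself. It is continuous because the series for $h$ converges uniformly in $C^{2k}$. At a Schauder fixed point every $E_\nu$ vanishes.

Undoing the rescaling gives nonzero weak solutions $u_\nu\in H^k(S^n)$ of $P_gu=u_+^q$. They are positive by \eqref{eq:P}, and smooth by the standard regularity theory for the critical exponent. Since $v_\nu$ is close to $U$, their $L^{q+1}$ norms on $B_{\e_\nu}(x_\nu)$ are bounded below. Thus $p$ is a blow-up point.
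\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:general}(ii) and (iii)]
By parity, $\M$ is positive definite in degrees at most three, so $D\ge4$ in both cases.

In (ii), there is an even or odd tensor $T+L\in\A_D$ with top term $T\ne0$ and $\M(T+L)\le0$. Since $\M(T)>0$, some $H=T+sL$ is null. Lemma~\ref{lem:top} and Proposition~\ref{prop:real} apply to $H$.

In (iii), $\M$ is indefinite on the even or on the odd tensors. It therefore has a null vector of that parity outside its kernel, and Proposition~\ref{prop:real} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Theorem~\ref{thm:general}(i) with $D=3$. Parts (b) and (c) follow from Theorem~\ref{thm:general}(i) and (ii) with $D=4$, by Proposition~\ref{prop:four} and Lemma~\ref{lem:signs}. For the pairs in (d), that lemma gives $n<n_k$ and \eqref{eq:iso}. So (a) and (b) exclude $l\le2$, and Theorem~\ref{thm:general}(iii) realizes every $l\ge3$.
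\end{proof}

\appendix
\section{Integral identities}\label{app:moments}

We first record a recurrence. Let $\Pi_j(y):=\prod_{i=1}^j((n+1-2i)^2-y^2)$ and $t(y):=y\prod_{i=0}^{j-1}((n-2i)^2-y^2)$. Factoring out $\Pi_{j-1}(y)$ shows that
\[
t(y+1)-t(y-1)=2(2j+1)\Pi_j(y)-4j(n-2j)(n-2j+1)\Pi_{j-1}(y).
\]
Summing over $y=1,3,\dots,2k-1$ gives
\begin{equation}\label{eq:rec}
(2j+1)\delta_js_j=2j(n-2j)(n-2j+1)s_{j-1}+\delta_0,\qquad s_0=1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Below, $\propto$ means equality up to a positive factor independent of $j$, and $r=|x|$. It suffices to show that, for $2\le j<m$,
\begin{equation}\label{eq:Om}
\Omega_j\propto\Gamma(j)\Gamma(j+1)\Gamma(\tfrac n2+j)\Gamma(\tfrac n2-j)\,s_j.
\end{equation}

\step{Harmonic tensors.}
Let $H$ have degree $j$ and type $[j,2]$, so that $\Delta H=0$, $\operatorname{div}H=0$, and $Hx=0$. Normalize $|H|^2$ to have mean one on $S^{n-1}$. In the model, $H$ is a constant $f$. On $S^n$ it has radial profile $\tan^j(\theta/2)$, while the corresponding element of $\T_j$ has profile $\sin^j\theta$. Hence
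\[
\rho_j^{j,0}f^2\propto\frac{\Gamma(j+n)}{\Gamma(j)}\cdot\frac{\big(\int_0^\pi\tan^j\frac\theta2\,\sin^{j+n-1}\theta\,d\theta\big)^2}{\int_0^\pi\sin^{2j+n-1}\theta\,d\theta}\propto\frac{\Gamma(2j+n)}{\Gamma(j)\Gamma(j+n)}.
\]
Thus $f^2\propto\Gamma(j)^{-2}$ and $\Omega_j\propto\Gamma(j)^2\G(H)$.

\step{A Ricci-flat deformation.}
The tensor $H$ solves the linearized Ricci-flat equation. By the formal solvability of the Einstein equations \cite{Ga}, there is a symmetric polynomial tensor $K$, homogeneous of degree $2j$, such that $g_t:=\exp(tH)+t^2K$ has Ricci tensor $O(t^3)$. After a coordinate change of order $t^2$, the coordinates are normal modulo $t^3$. Every term of $P_g-(-\Delta_g)^k$ can be written with a factor of the Ricci tensor or one of its derivatives \cite[Chapters 3 and 7]{FG}. So $P_{g_t}=(-\Delta_{g_t})^k+O(t^3)$.

Write $\log\sqrt{\det g_t}=t^2\psi+O(t^3)$. The traced Riccati equation along rays is $\psi_{rr}+\frac2r\psi_r=-\frac14|\partial_rH|^2$, whence
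\[
\psi=-\frac{j}{8(2j+1)}|H|^2.
\]
On radial functions, $\Delta_{g_t}=\Delta+t^2\psi_r\partial_r+O(t^3)$. In particular $P_1(H)U=0$.

Consider $\int(UP_gU-\frac2{q+1}U^{q+1})\,dv_g$, expanded under the integral sign. Its first variation at the Euclidean metric vanishes in trace-free directions by Section~\ref{sec:poly}. It vanishes in pure trace directions by conformal covariance and $P_0U=U^q$. Thus $K$ does not contribute, and the $t^2$ coefficient along $g_t$ is $-\G(H)$.

Let $(x)_i$ denote the rising factorial, and put
\[
U_a:=(-\Delta)^aU,\qquad Y_i:=\sum_{a+b=k-i}(a+1)_{i-1}(b+1)_{i-1}U_aU_b,
\]
with $Y_i=0$ for $i>k$. Expanding $(-\Delta_{g_t})^k$ and integrating by parts gives
\[
-\G(H)=\frac{2k}n\int\psi U^{q+1}+\frac12\int Y_1\Delta\psi.
\]
Define $\vartheta_j$ by $j(2j+n-2)\int r^{2j-2}Y_1=\vartheta_j\frac{2k}n\int r^{2j}U^{q+1}$. Then
\[
\G(H)\propto\frac{j(1+\vartheta_j)}{2j+1}\,\Gamma(\tfrac n2+j)\Gamma(\tfrac n2-j).
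\]
So \eqref{eq:Om} reduces to the identity $1+\vartheta_j=(2j+1)s_j$.

\step{The radial integrals.}
Both sides of this identity are rational in $n$, so we may assume that $n$ is large. Induction on $a$, by applying the Laplacian to radial vector fields, gives
\[
(1+r^2)U_a'+(2m+4a)rU_a=-4a(k-a)U_{a-1}'.
\]
Hence $(1+r^2)Y_i'+(2n-4i)rY_i=-4Y_{i+1}'$. For $I(a,i):=\int r^{2a}Y_i$ this yields
\[
(n-2a-4i-2)I(a+1,i)=(n+2a)\big(I(a,i)+4I(a,i+1)\big).
\]
By induction on $a$,
\[
I(a,i)=2^a(\tfrac n2)_a\sum_{c=i}^{i+a}\binom a{c-i}\frac{(n-4c)\,4^{c-i}I(0,c)}{\prod_{b=i}^{i+a}(n-2c-2b)}.
\]
Therefore $\vartheta_j=\sum_{i=1}^jt_{j,i}$, where
\[
t_{j,i}:=\binom ji(n-4i)z_i\prod_{b=1}^j\frac{n-2b}{n-2i-2b},\qquad z_i:=\frac{n\,i\,4^{i-1}I(0,i)}{2k\int U^{q+1}}.
\]
Now $I(0,i)=\Gamma(i)^2\binom{k+i-1}{2i-1}\int UU_{k-i}$. The Fourier transform of $U$ is a multiple of $|\xi|^{-k}K_k(|\xi|)$, with $K_k$ the Bessel function, and
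\[
\int_0^\infty K_k(x)^2x^{2s-1}dx=2^{2s-3}\,\frac{\Gamma(s+k)\Gamma(s)^2\Gamma(s-k)}{\Gamma(2s)}.
\]
Plancherel's theorem then gives
\[
z_1=\frac{2n(n-1)}{(n-2)\delta_1},\qquad\frac{z_{i+1}}{z_i}=\frac{8(i+1)(k^2-i^2)(n-2i-1)}{(2i+1)(n-2i-2)\delta_{i+1}}.
\]
Set $\sigma_i:=(2i-1)\delta_i(n-2i-2j)\,t_{j,i}/(n-4i)$. We claim that
\[
(2j-1)\delta_jt_{j,i}-2j(n-2j)(n-2j+1)t_{j-1,i}=\sigma_i-\sigma_{i+1}.
\]
After removing the factor $t_{j,i}/(n-4i)$, this reads
\begin{multline*}
(n-4i)\big[(2j-1)\delta_j-2(j-i)(n-2j+1)(n-2i-2j)\big]\\
=(2i-1)\delta_i(n-2i-2j)-8(j-i)(k^2-i^2)(n-2i-1).
\end{multline*}
Both sides are affine in $k^2$ with slope $-4(2j-1)(n-4i)$, and they agree at $k=i$. This proves the claim. Summing over $i$ gives
\[
(2j-1)\delta_j\vartheta_j-2j(n-2j)(n-2j+1)\vartheta_{j-1}=2jn(n-1),\qquad\vartheta_0=0.
\]
By \eqref{eq:rec}, the sequence $(2j+1)s_j-1$ solves the same recurrence.
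\end{proof}

\section{Signs and dimension thresholds}

\begin{lemma}[The threshold dimensions]\label{lem:signs}
There is an integer $n_k$ satisfying \eqref{eq:nk} such that, for $n\ge2k+9$, inequality \eqref{eq:crit} holds if and only if $n\ge n_k$. Inequality \eqref{eq:iso} holds for the pairs in Theorem~\ref{thm:main}(d).
\end{lemma}

\begin{proof}
Put $a:=n-2k$ and let $j\in\{3,4\}$. Let $\overline{y^2}$ be the mean of $y^2$ over $y=1,3,\dots,2k-1$ with weights $\Pi_{j-1}(y)$. By \eqref{eq:s},
\[
\mu_j=\frac1{n-2j}\Big(1+\frac{2(n-2j)+1+4k^2-\overline{y^2}}{(n-2j)^2-4k^2}\Big).
\]
Since $\partial_n\log\Pi_{j-1}(y)$ increases with $y$, the mean $\overline{y^2}$ is nondecreasing in $n$. Hence $\mu_j$ decreases in $n$. From \eqref{eq:rec} and $\overline{y^2}\ge1$ we get
\begin{equation}\label{eq:mu}
\frac j{(2j+1)(a-2j)}\le\mu_j\le\frac1{a-2j}.
\end{equation}

Let $9\le a\le25$. If $18\mu_3\le1$, the bounds $\mu_3\ge\frac3{133}$ and $\mu_4\ge\frac4{153}$ give $\Theta<599$. If $18\mu_3>1$, the bounds $\mu_3\le\frac13$ and $\mu_4\ge\frac49\mu_3$ give $\Theta\le\frac94\cdot15^2<507$. So \eqref{eq:crit} fails.

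For $a\ge26$ we have $18\mu_3<1$. Thus $\Theta$ increases with $n$, while the right side of \eqref{eq:crit} decreases. For $a\ge50$, \eqref{eq:mu} gives $\Theta>645$, and the right side is below $623$. This proves that $n_k$ exists and lies in $[2k+26,2k+50]$.

For small $k$, \eqref{eq:rec} gives the following values, rounded to two decimals.
\begin{center}\small
\begin{tabular}{ccccccc}
\toprule
$(k,n)$&$(1,51)$&$(1,52)$&$(2,51)$&$(2,52)$&$(3,52)$&$(3,53)$\\
\midrule
$\Theta$&595.93&645.27&587.40&636.58&622.11&673.02\\
$608+\frac{800}{n+3}$&622.81&622.55&622.81&622.55&622.55&622.29\\
\bottomrule
\end{tabular}
\end{center}
In the close case $(3,52)$, the exact values are $s_2=\frac{6905}{6237}$, $s_3=\frac{340423}{291060}$, and $s_4=\frac{155779}{125685}$. There the right side of \eqref{eq:iso} is below $597$.

Finally, let $a\in\{25,26\}$. By \eqref{eq:rec} and $s_{j-1}\ge1$, the ratio of $\mu_j$ to its lower bound in \eqref{eq:mu} is at most
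\[
1+\frac{a-2j+2}{4k}+\frac a{2jk}\le1+\frac{10}k.
\]
For $k\ge1000$ this gives $\Theta>690$ when $a=26$, so $n_k=2k+26$. When $a=25$ it gives $\Theta>578$, while the right side of \eqref{eq:iso} is below $577$.
\end{proof}

\end{document}
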